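# ON THE SURFACE CRITERION FOR SUPERHEIGHT ONE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U=D(\mathfrak a)$ be an open subset of an affine variety. Brenner proved that $\mathfrak a$ has superheight at most one if and only if the closed surfaces in $U$ are affine, and, over $\mathbf C$, if and only if every closed analytic surface meets $U$ in a Stein space. We give an elementary proof, valid over every field. It uses none of the theorems of Koh, Nagata, Chevalley and Simha on which the original proof rests, and it does not use Artin approximation.

## 1. Introduction

Let $A$ be a finitely generated algebra over a field $K$, let $\mathfrak a\subseteq A$ be an ideal, and write $X=\operatorname{Spec}A$, $Y=V(\mathfrak a)$, $U=X-Y$. One says that $\mathfrak a$ has superheight $\le 1$ if no homomorphism to a noetherian ring turns it into a proper ideal of height $\geq 2$. The central theorem of Brenner's paper [3, Theorem 5.1] says that this condition can be read off from the algebraic surfaces in $U$, and for $K=\mathbf C$ also from the analytic ones. Our aim is a simpler proof of this theorem, which is stated as 5.1 below.

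The proof in [3] combines several substantial results. Two theorems of Koh ([3, 2.2 and 2.3], see [11]) replace an arbitrary noetherian test ring first by one of finite type, and then by the normalization of a quotient of $A$. On normal surfaces one applies the theorems of Nagata [14] and Simha [16] on complements of curves. Chevalley's theorem and its analytic counterpart then lead back from the normalization. We replace all of this by a length count, one Weierstrass division followed by Newton's method, and a direct use of Cartan's theorems.

The following variation on [3, Example 1.1] shows why test rings have to be modified.

**Example 1.1.** Let $A=K[x,y,s,t]/(xt-ys)$ and $\mathfrak a=(x,y)$. For any $b\in K[[x,y]]$, the substitution $s\mapsto xb$, $t\mapsto yb$ extends $\mathfrak a$ to the maximal ideal of $K[[x,y]]$. If $b$ is transcendental over $K(x,y)$, this homomorphism is injective, so the formal surface lies on no algebraic surface in $X$. Here we may just replace $b$ by a polynomial. In general the modification has to respect the equations of $X$.

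Section (2) lists the textbook facts that we use.

In section (3) we show that superheight one implies affineness for noetherian rings of dimension two. This is [3, Theorem 3.3]. It is closely related to the Hartshorne–Lichtenbaum vanishing theorem and to the work of Nagata [14] and Heinzer [9] on noetherian overrings. The length count is that of Krull and Akizuki; compare Matijevic [12], and [4] for ideal transforms in dimension two. We do not try to prove that a ring of sections is noetherian. We complete it instead, so that no normalization and no reduction to domains is needed.

In section (4) we pass from formal to algebraic surfaces. The combination of Weierstrass division with Tougeron's form of Newton's method comes from Artin's proof of his approximation theorem ([1], see also [15]). Descent by structure constants is familiar from Hochster's work [10]. Our observation is that a single step of Artin's induction suffices, because the remaining power series in one variable can be kept as generators of the test ring.

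In section (5) we prove the theorem. For the Stein property we apply section (3) to the analytic local rings. This passage from local affineness to holomorphic convexity is in the spirit of Bingener [2].

## 2. Superheight and test rings

**Definition.** The *superheight* $\operatorname{supht}\mathfrak a$ of an ideal $\mathfrak a\subseteq A$ is the supremum of $\operatorname{ht}\mathfrak aA'$ over all noetherian $A$-algebras $A'$ with $\mathfrak aA'\ne A'$.

The convention for the unit ideal has no influence on the condition $\operatorname{supht}\mathfrak a\le1$. This condition is inherited by every extension of $\mathfrak a$.

Apart from basic dimension theory and flatness, we use the following facts.

**(a)** An open subset $U=D(\mathfrak a)$ of a noetherian affine scheme is affine if and only if $\mathfrak a$ generates the unit ideal of $\Gamma(U,\mathcal O)$ [8, Ex. II.2.17].

**(b)** If $f,g$ is a regular sequence in a ring $B$ and $I=(f,g)$, then $\operatorname{gr}_IB$ is the polynomial ring over $B/I$ in the classes of $f,g$. The converse holds if $B$ is noetherian and $I$ lies in its Jacobson radical [13, 16.2, 16.3].

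**(c)** If $I\subseteq B$ is finitely generated and $B/I$ is noetherian, then the $I$-adic completion $\hat B$ is noetherian and $I\hat B$-adically complete, and $\hat B/I^n\hat B=B/I^n$ [17, Tags 05GG, 05GH].

**(d)** The normalization of a complete noetherian local domain is finite, local and complete. A complete noetherian local domain containing a field has a coefficient field $L$, and it is finite over the power series ring over $L$ in any system of parameters [18, §4.3]. If it is normal of dimension two, it is Cohen–Macaulay, hence free over this subring [13, 23.8, 19.1].

**(e)** (Jacobian criterion.) A prime $\mathfrak q$ of height $r$ in a polynomial ring over a perfect field contains $r$ elements which generate it locally at $\mathfrak q$ and whose Jacobian matrix has rank $r$ modulo $\mathfrak q$ [5, 16.19].

**(f)** (Weierstrass division.) If $h\in T=L[[x,y]]$ is not divisible by $x$, then $T=L[[x]][y]+hT$ [15, Appendix A].

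**(g)** On a Stein space the stalks of a coherent sheaf are generated by global sections, and finitely many holomorphic functions without common zero generate the unit ideal (Cartan's Theorems A and B, [6]). The complex space of a normal variety is normal. On a normal complex surface, holomorphic functions extend across isolated points [7, Chap. 7].

**Lemma 2.1.** *Suppose $\operatorname{supht}\mathfrak a\ge2$. Then there is a homomorphism $A\to R$ to a complete normal noetherian local domain of dimension two such that $\mathfrak aR$ is primary to the maximal ideal. Moreover, $\mathfrak a$ contains two elements whose images form a system of parameters of $R$.*

*Proof.* Localize a noetherian $A$-algebra $A'$ at a minimal prime of $\mathfrak aA'$ of height $\ge2$. Complete, pass to a two-dimensional quotient domain, and normalize, using (d). This gives $R$. Choose $f_1\in\mathfrak a$ nonzero in $R$. No minimal prime of $f_1R$ contains $\mathfrak aR$, so prime avoidance gives $f_2\in\mathfrak a$ whose image lies in none of them. $\square$

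## 3. Superheight one in dimension two

**Theorem 3.1.** *Let $R$ be a noetherian ring of dimension $\le2$ and $\mathfrak a\subseteq R$ an ideal of superheight $\le1$. Put $U=D(\mathfrak a)$ and $B=\Gamma(U,\mathcal O)$. Then $\mathfrak aB=B$, so $U$ is affine.*

*Proof.* The formation of $B$ commutes with localization in $R$. We may therefore assume that $(R,\mathfrak m)$ is local and $\mathfrak a\subseteq\mathfrak m$.

Choose $f\in\mathfrak a$ outside the associated primes of $R$ that lie in $U$. Then $f$ is a nonzerodivisor on $\mathcal O_U$. The primes in $U\cap V(f)$ are neither minimal nor maximal, so they have height one, are minimal over $f$, and are finite in number. Choose $g\in\mathfrak a$ outside these primes. Then $V(\mathfrak a)=V(f,g)$, and $U\cap V(f)=\operatorname{Spec}(R/f)_g$. Taking sections in $0\to\mathcal O_U\xrightarrow{f}\mathcal O_U\to\mathcal O_U/f\to0$ shows that $f$ is a nonzerodivisor on $B$ and that
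$$Q\subseteq B/fB\subseteq (R/f)_g=Q_g ,$$
where $Q$ is the image of $R$ in $(R/f)_g$. In particular $g$ is a nonzerodivisor on $B/fB$.

The spectrum of $Q$ is the closure of $U\cap V(f)$, so it contains at most one further point, $\mathfrak m$. Hence $Q/gQ$ has finite length. Let $M$ be a finitely generated $Q$-module with $Q\subseteq M\subseteq Q_g$. Then $M\subseteq g^{-n}Q$ for some $n$, so $M/Q\cong gM/gQ$ has finite length. Computing the length of $M/gQ$ in two ways gives
$$\ell(M/gM)=\ell(Q/gQ).$$
Since $B/fB$ is a directed union of such modules, $B/(f,g)B$ has length at most $\ell(Q/gQ)$. So it is a noetherian ring.

Suppose that $I=(f,g)B$ is a proper ideal. Then $f,g$ is a regular sequence in $B$. By (c), the $I$-adic completion $\hat B$ is noetherian, has the same associated graded ring as $B$, and has $I\hat B$ in its Jacobson radical. By (b), $f,g$ is a regular sequence in $\hat B$. Thus $\mathfrak a\hat B$, which has the same radical as $I\hat B$, is a proper ideal of height two. This contradicts the hypothesis. Hence $\mathfrak aB=B$, and (a) applies. $\square$

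## 4. From formal to algebraic surfaces

**Lemma 4.1.** *Let $L$ be a field with prime field $k$, and let $B$ be a finitely generated $k[x,y]$-subalgebra of $T=L[[x,y]]$. Then there are a finitely generated $k[x,y]$-subalgebra $C\subseteq T$ in which $y,x$ is a regular sequence, and a $k[x,y]$-algebra homomorphism $\psi:B\to C$ which agrees modulo $yT$ with the inclusion of $B$.*

*Proof.* Write $B=k[x,y][Z_1,\dots,Z_n]/\mathfrak q$ and let $b\in T^n$ be the image of $Z$. Since $k$ is perfect, we can choose $F=(F_1,\dots,F_r)$ in $\mathfrak q$ as in (e). Put $J=\partial F/\partial Z$. Differentiating $F(b)=0$ in $T$ with respect to $x$ and $y$ shows that the columns $(\partial F/\partial x)(b)$ and $(\partial F/\partial y)(b)$ are combinations of the columns of $J(b)$. So $J(b)$ has rank $r$.

Let $\delta$ be the product of an $r\times r$ minor of $J$ outside $\mathfrak q$ and a polynomial outside $\mathfrak q$ that multiplies $\mathfrak q$ into $(F)$. Cramer's rule gives an $n\times r$ matrix $H$ of polynomials such that
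$$\delta(b)\ne0,\qquad \delta\mathfrak q\subseteq(F),\qquad JH=\delta\cdot\mathrm{Id}_r .$$
Some $x-y^N$ with $N\geq1$ does not divide $\delta(b)$, because these elements are pairwise non-associated primes of $T$. Replacing $x$ by $x-y^N$ does not change the assertion, so we assume that $x$ does not divide $\delta(b)$.

*Division.* Put $V=L[[x]]$. By (f) there is $c\in V[y]^n$ with $c\equiv b \pmod{y\,\delta(b)^2}$. Then $d=\delta(c)\in V[y]$ is a unit multiple of $\delta(b)$ in $T$, and $F(c)\equiv F(b)=0\pmod{yd^2T}$. The ring $T$ is the completion of $V[y]_{(x,y)}$, hence faithfully flat over it. Therefore
$$e\,F(c)=yd^2w\qquad\text{for some } w\in V[y]^r,\ e\in V[y]-(x,y).$$
After dividing $e$ and $w$ by the unit $e|_{y=0}$ of $V$, we have $e\equiv1\pmod y$. Let $V_0\subseteq V$ be the $k$-algebra generated by $x$ and the finitely many coefficients of $c,e,w$.

*Newton's method.* Let $u=(u_1,\dots,u_r)$ be indeterminates. Taylor's formula gives
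$$F\big(c+yd\,H(c)u\big)=F(c)+yd^2u+y^2d^2G_0(u),$$
where $G_0$ is a vector of polynomials over $V_0[y]$. Multiplying by $e$, we obtain another such vector $G$ with
$$e\,F\big(c+yd\,H(c)u\big)=yd^2\big(w+u+yG(u)\big).$$
The map $u\mapsto-w-yG(u)$ is a contraction of $T^r$ for the $y$-adic topology. From now on let $u\in T^r$ be its fixed point, and put
$$C=V_0[y,u_1,\dots,u_r]\subseteq T,\qquad b'=c+yd\,H(c)u\in C^n .$$
Then $F(b')=0$. Also $\delta(b')\equiv d\pmod{ydT}$, so $\delta(b')\neq0$. Since $\delta\mathfrak q\subseteq(F)$ and $T$ is a domain, all of $\mathfrak q$ vanishes at $b'$. Thus $b\mapsto b'$ defines $\psi$, and $b'\equiv c\equiv b\pmod{yT}$.

Finally $u\equiv-w\pmod{yC}$, so $V_0\to C/yC$ is surjective. It is injective because $V_0$ embeds in $T/yT=V$. So $C$ and $C/yC\cong V_0$ are domains, and $x$ is a nonzero nonunit of the latter. Hence $y,x$ is a regular sequence in $C$. $\square$

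**Theorem 4.2.** *Let $A$ be of finite type over a field $K$ and suppose $\operatorname{supht}\mathfrak a\ge2$. Then there are a normal irreducible affine surface $X'$ over $K$, a closed point $P\in X'$ and a $K$-morphism $\pi:X'\to X$ with $\pi^{-1}(Y)=\{P\}$.*

*Proof.* Take $A\to R$ as in 2.1. Write $\mathfrak a=(f_1,\dots,f_m)$, where $f_1,f_2$ map to parameters $x,y$ of $R$. There are equations $f_j^N=xr_j+ys_j$ in $R$. By (d), $R$ is free over $T=L[[x,y]]$, say with basis $v_1,\dots,v_t$.

If $K$ is imperfect, it need not lie in a coefficient field of $R$, so we work over the prime field $k$. Collecting the coefficients of a presentation of $A$ and of the $f_j$, we write $A=A_0\otimes_{k_0}K$. Here $k_0\subseteq K$ is a finitely generated $k$-algebra, $A_0$ is a finitely generated $k_0$-algebra, and the $f_j$ come from $A_0$.

Let $B\subseteq T$ be the $k[x,y]$-algebra generated by the coordinates, in the basis $(v_i)$, of the following finitely many elements: $1$, the products $v_iv_j$, the $r_j$ and $s_j$, and the images of a finite set of $k$-algebra generators of $A_0$. Then $R_0=\bigoplus_i Bv_i$ is a subring of $R$ which contains the image of $A_0$ and in which the equations for the $f_j^N$ hold. Choose $\psi:B\to C$ as in 4.1 and put
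$$A'=(R_0\otimes_{B,\psi}C)\otimes_{k_0}K .$$
This is an $A$-algebra of finite type in which $f_1=x$, $f_2=y$ and $V(\mathfrak aA')=V(x,y)$. It is flat over $C$, since $R_0$ is free over $B$ and $K$ is flat over $k_0$.

As $\psi$ agrees with the inclusion modulo $yT$, the natural maps from $R_0$, $C$ and $K$ to $R/yR$ combine to a homomorphism $A'\to R/yR$. Hence $(x,y)A'\ne A'$. By flatness, $y,x$ is a regular sequence in $A'$. So $\mathfrak aA'$ has a minimal prime $\mathfrak p$ of height two.

It remains to cut down to a surface. Let $p=\dim V(\mathfrak p)$, and choose an irreducible component $W\supseteq V(\mathfrak p)$ of $\operatorname{Spec}A'$ of dimension $p+2$. Take a closed point $P$ of $V(\mathfrak p)$ lying on no other component of $V(x,y)$, and $p$ elements of $A'$ that have $P$ as an isolated common zero on $V(\mathfrak p)$. Let $X'$ be an irreducible component through $P$ of their zero set in $W$. It has dimension $\ge2$. Since $P$ is isolated in $X'\cap V(x,y)$, its dimension is exactly two. Now normalize $X'$ and pass to a small affine neighbourhood of a point above $P$. $\square$

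**Remark.** The construction never approximates the elements of $V_0$ by algebraic power series, which would be the next step in Artin's induction. They may make the dimension of $A'$ large, but the height of $(x,y)$ is still two. The theorem recovers just the part of Koh's results that is needed here; we make no claim about larger superheights.

## 5. Affine surfaces, Stein surfaces and superheight one

**Theorem 5.1** (Brenner). *Let $A$ be an algebra of finite type over a field $K$, and let $U=D(\mathfrak a)\subseteq X=\operatorname{Spec}A$. The following two conditions are equivalent.*

(1) $\operatorname{supht}\mathfrak a\le1$.

(2) *All closed subvarieties of $U$ of dimension at most two are affine.*

*For $K=\mathbf C$ they are also equivalent to:*

(3) *$S\cap U^{\rm an}$ is Stein whenever $S\subseteq X^{\rm an}$ is a closed analytic surface.*

*Proof.* Write $\mathfrak a=(f_1,\dots,f_m)$.

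(1) $\Rightarrow$ (2). The closure in $X$ of such a subvariety is the spectrum of a quotient $R$ of $A$ of dimension $\le2$. The subvariety is $D(\mathfrak aR)$, which is affine by 3.1.

(1) $\Rightarrow$ (3). The space $S$ is closed in some $\mathbf C^N$. So it is Stein, and the coordinates separate the points of $S^\circ=S\cap U^{\rm an}$. We have to prove that $S^\circ$ is holomorphically convex. It suffices to find, for each sequence in $S^\circ$ without accumulation point in $S^\circ$, a holomorphic function on $S^\circ$ that is unbounded along it. For sequences unbounded in $\mathbf C^N$ a coordinate will do. So we may assume that the sequence converges to a point $s\in S\cap Y^{\rm an}$.

The $A$-algebra $R=\mathcal O_{S,s}$ is noetherian of dimension $\le2$. By 3.1 there are $q_i\in\Gamma(D(\mathfrak aR),\mathcal O)$ with $\sum f_iq_i=1$. For large $n$ we can write $q_i=h_{ij}/f_j^n$ on $D(f_j)$ in such a way that
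$$f_l^nh_{ij}=f_j^nh_{il},\qquad \sum_if_ih_{ij}=f_j^n\qquad\text{in } R .$$
Let $\mathcal H\subseteq\mathcal O_S^m$ be the coherent sheaf of tuples $(h_1,\dots,h_m)$ satisfying $f_l^nh_j=f_j^nh_l$ for all $j,l$. A section of $\mathcal H$ over an open set $W$ defines a holomorphic function on $W\cap S^\circ$, given by $h_j/f_j^n$ where $f_j\neq0$.

By (g), the germs $(h_{i1},\dots,h_{im})\in\mathcal H_s$ are $R$-linear combinations of finitely many global sections of $\mathcal H$. Let $g_\nu$ be the holomorphic functions on $S^\circ$ defined by these sections. Near $s$ we then have
$$1=\sum_{i,\nu}f_i\,a_{i\nu}\,g_\nu\qquad\text{on }S^\circ ,$$
with $a_{i\nu}$ holomorphic at $s$. Since the $f_i$ vanish at $s$, some $g_\nu$ is unbounded along the sequence.

(2) $\Rightarrow$ (1) and (3) $\Rightarrow$ (1). Suppose that (1) fails and take $\pi:X'\to X$ as in 4.2. The fibre through $P$ is $\{P\}$, so the closure $S$ of $\pi(X')$ is an irreducible surface. The morphism $\pi$ maps $X'-\{P\}$ into $S\cap U$, where the $f_i$ have no common zero.

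If $S\cap U$ is affine, there are regular functions $q_i$ on it with $\sum f_iq_i=1$. If it is Stein, (g) provides holomorphic functions with the same property. In either case their pull-backs to $X'-\{P\}$ extend across $P$, because $X'$ is a normal surface, and the identity $\sum f_iq_i=1$ persists. But all $f_i$ vanish at $P$, a contradiction. $\square$

**Remark.** The hypothesis in [3] that $A$ is a domain was not used. The proof also shows that (1) implies (2) for all closed subschemes of dimension $\le2$. For the converse implications it suffices to test irreducible algebraic surfaces.
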